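\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\shadow}[2]{\mathcal{S}^{#1}(#2)}
\newcommand{\leqc}{\leq_{c}}
\newcommand{\leqcs}{\leq_{c,s}}
\newcommand{\leqp}{\leq_{+}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Shadow martingales by comparison]{Shadow martingales -- a short proof by comparison of potentials}
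\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\mu_t)_{t\geq 0}$ be a peacock and $(\nu^\alpha)_{\alpha\in[0,1]}$ a parametrization of $\mu_0$. A shadow martingale is a martingale with marginals $(\mu_t)_{t\geq0}$ that moves every $\nu^\alpha$ along its obstructed shadow. For parametrizations that are convex in the convex-stochastic order, Br\"uckerhoff, Huesmann and Juillet proved that there is exactly one shadow martingale, and that it is a mixture of Markov martingales determined by their marginals. We give a short proof of this theorem. Uniqueness comes from an elementary comparison principle for potential functions together with Lebesgue's differentiation theorem.

The argument does not use convexity of the parametrization. The theorem therefore holds for all parametrizations, which answers a question left open by these authors.
\end{abstract}

\maketitle

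\section{Introduction}

For finite measures on $\R$ with finite first moments, the convex order $\mu\leqc\mu'$ means that no convex function has a larger integral under $\mu$ than under $\mu'$. The marginals of a real martingale increase in this order. A family $(\mu_t)_{t\geq0}$ of probability measures with this monotonicity is called a peacock, and the peacock problem asks for a martingale that has it as its family of marginals. A solution always exists by Kellerer's theorem \cite{Ke72}. Usually there are many, and the monograph \cite{HPRY11} collects ways of singling one out.

Br\"uckerhoff, Huesmann and Juillet \cite{BHJ22} found a selection rule that applies to every peacock. One ranks the mass of $\mu_0$ by a label in $[0,1]$ and asks that, for every $\alpha$, the mass with label at most $\alpha$ spreads out as little as the peacock permits. This requirement concerns one time at a time. The main theorem of \cite{BHJ22} says that it nevertheless fixes the law of the whole process, provided that the ranking satisfies a convexity condition. The purpose of this note is to prove that theorem in a few pages, and for every ranking.

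\subsection{Main result}

A \emph{martingale measure} is the law of a martingale on $\R^{[0,\infty)}$, and $X$ denotes the canonical process. We write $\nu\leqp\mu$ if $\mu-\nu$ is a non-negative measure.

\begin{definition}
A parametrization of a probability measure $\theta$ is a $\leqp$-increasing family of measures $(\theta^\alpha)_{\alpha\in[0,1]}$ such that $\theta^\alpha$ has mass $\alpha$ and $\theta^1=\theta$. A parametrization $(\pi^\alpha)_{\alpha\in[0,1]}$ of a martingale measure is a martingale parametrization if $\pi^\alpha/\alpha$ is a martingale measure for all $\alpha>0$. It is taken w.r.t.\ $(\nu^\alpha)_{\alpha\in[0,1]}$ if $\pi^\alpha(X_0\in\cdot)=\nu^\alpha$ for all $\alpha$.
\end{definition}

\begin{definition}\label{def:shadow}
Let $(\mu_t)_{t\geq0}$ be a peacock and let $\nu\leqp\mu_0$ have mass $\alpha$. The obstructed shadow $\shadow{\mu_{[0,t]}}{\nu}$ is the $\leqc$-least of the measures $\alpha\Law_\rho(X_t)$, where $\rho$ ranges over the martingale measures with $\alpha\Law_\rho(X_0)=\nu$ and $\alpha\Law_\rho(X_s)\leqp\mu_s$ for all $s\leq t$.
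\end{definition}

The existence of this least element is reproved in Proposition \ref{prop:shadow}.

\begin{theorem}\label{thm:main}
For every peacock $(\mu_t)_{t\geq0}$ and every parametrization $(\nu^\alpha)_{\alpha\in[0,1]}$ of $\mu_0$ there is exactly one pair $(\pi,(\pi^\alpha)_{\alpha\in[0,1]})$, consisting of a martingale measure with marginals $(\mu_t)_{t\geq0}$ and a martingale parametrization of it w.r.t.\ $(\nu^\alpha)_{\alpha\in[0,1]}$, such that
\begin{equation}\label{eq:main}
\pi^\alpha(X_t\in\cdot)=\shadow{\mu_{[0,t]}}{\nu^\alpha}\qquad\text{for all }\alpha\in[0,1],\ t\geq0.
\end{equation}
Moreover, there are a uniform random variable $U$ on $[0,1]$ and processes $M^a$, $a\in[0,1]$, with the following properties.
\begin{enumerate}
\item[(i)] The family formed by $U$ and all the $M^a$ is independent.
\item[(ii)] We have $\pi^\alpha=\P(U\leq\alpha,\,M^U\in\cdot)=\int_0^\alpha\Law(M^a)\de a$ for all $\alpha$. In particular, $\pi=\Law(M^U)$ and $\Law(M^U_0\,|\,U\leq\alpha)=\nu^\alpha/\alpha$ for $\alpha>0$.
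\item[(iii)] Each $M^a$ is a Markov martingale, and every martingale with the same one-dimensional marginals as $M^a$ has the same law as $M^a$.
\item[(iv)] The marginals of each $M^a$ form an extreme point of the set of peacocks that start from $\Law(M^a_0)$.
\end{enumerate}
\end{theorem}

The parametrization is called $\leqcs$-convex if $\alpha\mapsto\int\varphi\de\nu^\alpha$ is convex for every increasing convex $\varphi$. Under this additional hypothesis, Theorem \ref{thm:main} with (i)--(iii) is \cite[Theorem 1.5]{BHJ22}, and (iv) is the property called non self-improvable (NSI) there. Whether the hypothesis can be dropped is left open in \cite[Remark 1.7]{BHJ22}.

\subsection{Outline}

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:prelim} states the classical facts that we use. No result of \cite{BHJ22}, and no earlier result on shadows, is assumed. The proof has three parts.

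\begin{itemize}
\item \textsf{STEP 1} (Section \ref{sec:shadows}): The potential of the shadow is a supremum of iterated convex hull operations. It therefore obeys a comparison principle: if it exceeds the potential of a competing evolution by at most $\varepsilon$ at one time, then the same holds at all later times.
\item \textsf{STEP 2} (Section \ref{sec:unique}): We obtain a competitor for the mass with label at most $a$ by taking the mass with label at most $a-h$ and one half of the mass with label in $(a-h,a+h]$. We choose this half at time $s$, using the past but without favouring any position. The comparison principle then applies with $\varepsilon=o(h)$, and shows that the past carries no information about the future once label and position are known. When the past includes a coin toss that chooses between two solutions, this gives uniqueness.
\item \textsf{STEP 3} (Section \ref{sec:exist}): Differentiating the shadows in $\alpha$ gives a peacock for almost every label. Any measurable choice of martingales for these peacocks yields a solution. By uniqueness, almost every one of them admits only one choice.
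\end{itemize}

Section \ref{sec:compl} is not needed for Theorem \ref{thm:main}. It recovers the two further assertions of \cite[Theorem 7.3]{BHJ22}, on general index sets and on right-derivatives.

\section{Related literature}\label{sec:lit}

The shadow in a single measure goes back to Rost \cite{Ro71}. Beiglb\"ock and Juillet \cite{BJ16} named it, proved its associativity and used it to define the left-curtain coupling. In \cite{BJ21} they treated two marginals and arbitrary parametrizations, and we take from there the device of adding a uniform label to the process. Nutz, Stebegg and Tan \cite{NST20} introduced shadows with finitely many obstructions. A link with barrier solutions of the Skorokhod embedding problem is given in \cite{BH21}.

Beiglb\"ock, Hobson and Norgilas \cite{BHN22} expressed the potential of the shadow through a convex hull and deduced a simple proof of associativity. Our operator \eqref{eq:H} is their formula, and Lemma \ref{lem:hull} is a variant of their lemmas on convex hulls. Several other ingredients follow \cite{BHJ22}: the supremum over finite sets of obstructions, the proof of existence by differentiation in $\alpha$ and measurable selection, and the passage to countably many times (see also \cite{BHS16}).

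The new part is the proof of uniqueness. The only earlier proof known to us for infinitely many marginals is that of \cite{BHJ22}. It sets up an optimization problem over families of peacocks and proves a monotonicity principle for it. From this and the $\leqcs$-convexity it deduces that almost all derivative peacocks are NSI, and it shows separately that an NSI peacock has only one martingale. Shadows, right-derivatives and the NSI property are then carried from countable to continuous time. Here Proposition \ref{prop:markov} and its corollary, which work directly on the full index set, take the place of this chain. Our competitor keeps the idea behind the NSI property, namely to test an evolution against a half of itself.

The comparison principle is related to Juillet's Lipschitz estimate for the shadow \cite{Ju16}, which is used in \cite[Section 8.1]{BHJ22} to treat arbitrary parametrizations on finite index sets. That argument needs continuity of the shadow in the obstructing marginals, and this fails when there are infinitely many of them \cite[Example 8.3]{BHJ22}. We keep the obstructions fixed and perturb only the measure whose shadow is taken.

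\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\mathcal M_1$ for the finite measures on $\R$ with finite first moment and $\mathcal P_1$ for the probability measures among them. Path spaces $\R^T$ carry the product $\sigma$-algebra, and $\MM_T$ is the set of martingale measures on $\R^T$. The projection of a measure $\rho$ to the coordinates in $D\subset T$ is $\rho_{|D}$, and $f_\#\rho$ is a push-forward. Marginals are one-dimensional unless stated otherwise. On $[0,1]$, ``a.e.'' refers to Lebesgue measure. The largest convex minorant of a function $f$ is $\conv f$.

\subsection{Order relations and potential functions}

The potential of $\theta\in\mathcal M_1$ is the convex function $u_\theta(k)=\int|x-k|\de\theta(x)$. The following facts are standard, see \cite[Section 4.1]{BJ16}.

\begin{lemma}\label{lem:pot}
Let $\theta,\theta'\in\mathcal M_1$.
\begin{enumerate}
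\item[(i)] We have $u_\theta''=2\theta$ as distributions. Hence $u_\theta$ determines $\theta$, and $\theta\leqp\theta'$ if and only if $u_{\theta'}-u_\theta$ is convex.
\item[(ii)] We have $\theta\leqc\theta'$ if and only if the masses agree and $u_\theta\leq u_{\theta'}$. In this case $u_{\theta'}-u_\theta$ tends to $0$ at $\pm\infty$.
\item[(iii)] If $v$ is convex and $v-u_\theta$ tends to $0$ at $\pm\infty$, then $v$ is the potential of a measure in $\mathcal M_1$ with the same mass as $\theta$.
\end{enumerate}
\end{lemma}

We also use the equality case of Jensen's inequality for the strictly convex function $\sqrt{1+x^2}$. For integrable $Y,Y'$ it gives
\begin{equation}\label{eq:jensen}
\E[Y'\,|\,Y]=Y\ \text{ and }\ \Law(Y')=\Law(Y)\quad\Longrightarrow\quad Y'=Y\ \text{ a.s.}
\end{equation}

\subsection{Kellerer's theorem and measurable selection}

\begin{proposition}[Kellerer \cite{Ke72,Ke73}]\label{prop:kellerer}
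Every peacock indexed by a subset of $[0,\infty)$ is the family of marginals of a Markov martingale.
\end{proposition}

\begin{proposition}[{Jankov--von Neumann, \cite[Theorems 18.1 and 21.10]{Kec95}}]\label{prop:select}
Let $E$ be a non-empty Polish space and let $\Gamma\subset[0,1]\times E$ be Borel. The projection $N$ of $\Gamma$ to $[0,1]$ is Lebesgue measurable, and there is a Borel map $f:[0,1]\to E$ with $(a,f(a))\in\Gamma$ for a.e.\ $a\in N$.
\end{proposition}

We shall apply this to probability measures on $\R^D$ with $D$ countable. There the martingale property and the prescription of marginals amount to countably many conditions on integrals, so they define Borel sets.

\section{Parametrizations and shadows}\label{sec:shadows}

\subsection{Parametrizations}\label{sec:param}

Let $(\theta^\alpha)$ be a parametrization of a probability measure on $\R^n$. Then $(\alpha,x)\mapsto\theta^\alpha((-\infty,x])$ is the distribution function of a probability measure on $[0,1]\times\R^n$ with uniform first marginal. Disintegrating it gives a probability kernel $(\hat\theta^a)_{a\in[0,1]}$ with $\theta^\alpha=\int_0^\alpha\hat\theta^a\de a$.

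Let $(U,X)$ be the coordinates on $[0,1]\times\R^{[0,\infty)}$. We call a probability measure $\P$ on this space a \emph{lift} if $U$ is uniform and $X$ is a martingale for the filtration $\sigma(U,X_r:r\leq t)$. The formula
\begin{equation}\label{eq:lift}
\pi^\alpha=\P(U\leq\alpha,\,X\in\cdot)
\end{equation}
is a bijection between lifts and martingale parametrizations. Indeed, $(\pi^\alpha)$ determines a unique $\P$ by the previous paragraph and Kolmogorov's extension theorem. On both sides the martingale property says that $\E[(X_t-X_s)\1_A\1_{\{U\leq\alpha\}}]=0$ for all $\alpha$, all $s<t$ and all $A\in\sigma(X_r:r\leq s)$.

\begin{lemma}\label{lem:diff}
Let $(\theta^\alpha)$ be a parametrization of a measure in $\mathcal P_1$. For a.e.\ $a\in(0,1)$,
\[
\|u_{\theta^{a+h}}-2u_{\theta^a}+u_{\theta^{a-h}}\|_\infty=o(h)\qquad\text{as }h\downarrow0.
\]
\end{lemma}

\begin{proof}
The metric $d(\zeta,\zeta')=\|u_\zeta-u_{\zeta'}\|_\infty$ on $\mathcal P_1$ is dominated by the $1$-Wasserstein distance. Hence it has a countable dense set $\mathcal Z$, and $b\mapsto d(\hat\theta^b,\zeta)$ is integrable for each $\zeta\in\mathcal Z$. Let $a$ be a Lebesgue point of all these functions with $\hat\theta^a\in\mathcal P_1$. For every $\zeta\in\mathcal Z$, the norm in question equals
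\[
\Big\|\int_a^{a+h}(u_{\hat\theta^b}-u_\zeta)\de b-\int_{a-h}^a(u_{\hat\theta^b}-u_\zeta)\de b\Big\|_\infty
\leq\int_{a-h}^{a+h}d(\hat\theta^b,\zeta)\de b=2h\,d(\hat\theta^a,\zeta)+o(h).
\]
Since $d(\hat\theta^a,\zeta)$ can be made arbitrarily small, the claim follows.
\end{proof}

\subsection{The simple shadow}

\begin{lemma}\label{lem:hull}
Let $f:\R\to[0,\infty)$ be continuous and $g:\R\to\R$ convex. Then the function $w=\conv(f+g)-\conv f$ is convex and $w\geq g$.
\end{lemma}

\begin{proof}
Since $\conv f+g$ is a convex minorant of $f+g$, we have $w\geq g$. Let $x\in\R$. If $\conv f(x)=f(x)$, then $w(x)=g(x)$, so a supporting line of $g$ at $x$ also supports $w$ at $x$. If $\conv f(x)<f(x)$, then $\conv f$ is affine near $x$, because otherwise a short chord would give a larger convex minorant. In that case $w$ is convex near $x$.

Thus the continuous function $w$ has a local supporting line at every point. Suppose it is not convex. After subtracting an affine function, it vanishes at the ends of some compact interval and has a positive maximum inside. At the leftmost maximizer the local supporting line is horizontal, so the function is constant near that point. This is a contradiction.
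\end{proof}

From now on we fix a peacock $(\mu_t)_{t\geq0}$ and put $m_t=u_{\mu_t}$. For continuous $f\leq m_r$ set
\begin{equation}\label{eq:H}
H_rf=m_r-\conv(m_r-f).
\end{equation}
These operators have two properties.
\begin{enumerate}
\item[(H1)] $H_rf$ is the smallest function $g\geq f$ for which $m_r-g$ is convex. In particular, $H_r$ is monotone and $f\leq H_rf\leq m_r$.
\item[(H2)] If $f_2-f_1$ is convex, then $H_rf_2-H_rf_1$ is convex and at least $f_2-f_1$.
\end{enumerate}
The first restates the definition. The second is Lemma \ref{lem:hull} with $f=m_r-f_2$ and $g=f_2-f_1$.

\subsection{The obstructed shadow}

For a finite set $R=\{r_1<\dots<r_n\}$ let $H_R=H_{r_n}\circ\dots\circ H_{r_1}$, with $H_\emptyset$ the identity. For $\nu\leqp\mu_0$ define
\begin{equation}\label{eq:v}
v^\nu_t=\sup\{H_Ru_\nu: R\subset[0,t]\text{ finite}\}\leq m_t.
\end{equation}
By (H1), inserting a point into $R$ can only increase $H_Ru_\nu$. The supremum is therefore also the pointwise limit along the finite subsets of $[0,t]$, directed by inclusion.

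\begin{proposition}\label{prop:shadow}
Let $\nu\leqp\mu_0$.
\begin{enumerate}
\item[(i)] If $\nu\leqp\nu'\leqp\mu_0$, then $v^{\nu'}_t-v^\nu_t$ is a convex function, and it is non-decreasing in $t$.
\item[(ii)] (Comparison principle.) Let $(g_r)_{r\in[s,t]}$ be real functions, non-decreasing in $r$, such that every $m_r-g_r$ is convex. If $v^\nu_s\leq g_s$, then $v^\nu_t\leq g_t$.
\item[(iii)] The shadow $\shadow{\mu_{[0,t]}}{\nu}$ exists and has potential $v^\nu_t$. It equals $\nu$ if $t=0$, and it equals $\mu_t$ if $\nu=\mu_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (i): The function $u_{\nu'}-u_\nu$ is convex. By (H2) and induction, $w_R=H_Ru_{\nu'}-H_Ru_\nu$ is convex and $w_R\geq w_{R\cap[0,s]}$ for every $s$. Now pass to the limit in $R$.

Item (ii): Let $R\subset[0,t]$ be finite. Then $H_{R\cap[0,s]}u_\nu\leq v^\nu_s\leq g_s$. By (H1), $f\leq g_r$ implies $H_rf\leq g_r$. Running through the remaining points of $R$ in increasing order gives $H_Ru_\nu\leq g_t$.

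Item (iii): By (H1) we have $v^\nu_0=u_\nu$, and \eqref{eq:v} vanishes for the zero measure. Also $v^{\mu_0}_t=m_t$, because the convex function $\conv(m_t-m_0)$ tends to $0$ at $\pm\infty$ and hence is zero. Item (i) for the pairs $(0,\nu)$ and $(\nu,\mu_0)$ now shows that $v^\nu_t$ and $m_t-v^\nu_t$ are convex and that
\begin{equation}\label{eq:sandwich}
0\leq v^\nu_t-v^\nu_s\leq m_t-m_s\qquad\text{for }s\leq t.
\end{equation}
By Lemma \ref{lem:pot} and \eqref{eq:sandwich} with $s=0$, the function $v^\nu_t$ is the potential of a measure $\eta_t\leqp\mu_t$ with the mass of $\nu$. These measures start at $\nu$ and increase in convex order. By Proposition \ref{prop:kellerer}, $\eta_t$ is thus one of the measures considered in Definition \ref{def:shadow}. It is the least one by (ii), applied with $s=0$ and with $g_r$ the potential of $\alpha\Law_\rho(X_r)$.
\end{proof}

\section{Uniqueness of the shadow martingale}\label{sec:unique}

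Fix a parametrization $(\nu^\alpha)$ of $\mu_0$. Write $\eta^\alpha_t=\shadow{\mu_{[0,t]}}{\nu^\alpha}$ and let $v^\alpha_t$ be its potential. By Proposition \ref{prop:shadow}, $(\eta^\alpha_t)_\alpha$ is a parametrization of $\mu_t$ and $\eta^\alpha_0=\nu^\alpha$. Under \eqref{eq:lift}, the pairs described in Theorem \ref{thm:main} therefore correspond exactly to the lifts with
\begin{equation}\label{eq:shadowlift}
\P(U\leq\alpha,\,X_t\in\cdot)=\eta^\alpha_t\qquad\text{for all }\alpha\in[0,1],\ t\geq0.
\end{equation}
We call these \emph{shadow lifts}. The next proposition is the core of the proof. It matters that the filtration in it is arbitrary.

\begin{proposition}\label{prop:markov}
On some probability space, let $X$ be a martingale for a filtration $(\mathcal G_t)_{t\geq0}$, and let $U$ be $\mathcal G_0$-measurable and uniform on $[0,1]$. If \eqref{eq:shadowlift} holds, then
\[
\P(X_t\in B\,|\,\mathcal G_s)=\P(X_t\in B\,|\,U,X_s)\quad\text{a.s.}
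\]
for all $s<t$ and all Borel sets $B\subset\R$.
\end{proposition}

\begin{proof}
Fix $A\in\mathcal G_s$ and put $Z=\1_A-\P(A\,|\,U,X_s)$. Then $Z$ is $\mathcal G_s$-measurable, $|Z|\leq1$ and $\E[Z\,|\,U,X_s]=0$. For $0<a-h<a+h<1$ let $J=(a-h,a+h]$ and
\[
W=\1_{\{U\leq a-h\}}+\frac{1+Z}{2}\,\1_{\{U\in J\}},\qquad
\varepsilon_r=\|v^{a+h}_r-2v^a_r+v^{a-h}_r\|_\infty<\infty.
\]
For $r\in[s,t]$ and $k\in\R$ define
\[
g_r(k)=\E\big[W\,|X_r-k|\big]+\frac{\varepsilon_s}{2}.
\]
The weight $W$ is $\mathcal G_s$-measurable and non-negative, so $g_r$ is non-decreasing in $r$ by Jensen's inequality. Since $W\leq1$ and $X_r$ has law $\mu_r$, the function $m_r-g_r$ is convex. By \eqref{eq:shadowlift},
\begin{equation}\label{eq:g}
2g_r(k)=v^{a-h}_r(k)+v^{a+h}_r(k)+\varepsilon_s+\E\big[Z\,|X_r-k|\,\1_{\{U\in J\}}\big].
\end{equation}
For $r=s$ the last term vanishes, and hence $g_s\geq v^a_s$. The comparison principle gives $g_t\geq v^a_t$, and \eqref{eq:g} with $r=t$ turns this into
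\[
\E\big[Z\,|X_t-k|\,\1_{\{U\in J\}}\big]\geq-\varepsilon_s-\varepsilon_t.
\]
By Lemma \ref{lem:diff}, the right-hand side is $o(h)$ for a.e.\ $a$. Dividing by $2h$ and using Lebesgue's differentiation theorem, we get $\E[Z\,|X_t-k|\mid U]\geq0$ a.s. The same argument applies to $-Z$. Therefore $\E[Z\,|X_t-k|]=0$ for every $k$.

This says that the measures $B\mapsto\E[\1_A\1_B(X_t)]$ and $B\mapsto\E[\P(A\,|\,U,X_s)\1_B(X_t)]$ have the same potential, so they coincide. Consequently
\[
\E[\1_A\1_B(X_t)]=\E\big[\P(A\,|\,U,X_s)\,\1_B(X_t)\big]=\E\big[\1_A\,\P(X_t\in B\,|\,U,X_s)\big].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\P_0$ and $\P_1$ be lifts under which $(U,X_0)$ has the same law. If their average is a shadow lift, then $\P_0=\P_1$. In particular, there is at most one shadow lift.
\end{corollary}

\begin{proof}
Toss a fair coin $I\in\{0,1\}$ and sample $(U,X)$ from $\P_I$. Proposition \ref{prop:markov} applies with $\mathcal G_t=\sigma(I,U,X_r:r\leq t)$. Hence the conditional law of $X_t$ given $\mathcal G_s$ is a kernel $K_{s,t}(U,X_s;\cdot)$ that does not involve $I$. As $\{I=i\}\in\mathcal G_0$, the process $(U,X_t)_{t\geq0}$ is Markov under both $\P_0$ and $\P_1$, with the same transition kernels and the same initial law. Thus $\P_0=\P_1$. Any two shadow lifts satisfy the hypotheses, by \eqref{eq:shadowlift}.
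\end{proof}

\section{Existence and representation of the shadow martingale}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is Corollary \ref{cor:unique}. It remains to construct a shadow lift and the processes $M^a$.

\textsf{STEP 1:} \emph{We extend martingales from a countable set of times.} Let $D$ consist of the non-negative rationals and the discontinuity points of the monotone functions $t\mapsto m_t(k)$, $k\in\Q$. This set is countable. For $t\notin D$ fix a sequence $t_n\downarrow t$ in $D$, and for $t\in D$ put $t_n=t$. The functions $m_t$ are $1$-Lipschitz, so $m_{t_n}\to m_t$ pointwise. By \eqref{eq:sandwich},
\begin{equation}\label{eq:cont}
v^\alpha_{t_n}\to v^\alpha_t\quad\text{pointwise, for all }\alpha\text{ and }t.
\end{equation}
Define the measurable map $\Phi:\R^D\to\R^{[0,\infty)}$ by $\Phi(\omega)_t=\lim_n\omega_{t_n}$, with value $0$ if there is no finite limit. If $Y$ is a martingale indexed by $D$, then $Y_{t_n}\to\Phi(Y)_t$ a.s.\ and in $L^1$ by backward martingale convergence. Moreover, $\Phi(Y)$ is a martingale. Indeed, for $s<t$ and $A\in\sigma(\Phi(Y)_r:r\leq s)$ we have $\E[(Y_{t_n}-Y_{s_n})\1_A]=0$ for large $n$, and we may pass to the limit.

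\textsf{STEP 2:} \emph{We construct a shadow lift.} For $t\in D$ write $\eta^\alpha_t=\int_0^\alpha\hat\eta^a_t\de a$ as in Subsection \ref{sec:param}. By Proposition \ref{prop:shadow}~(i),
\[
\int_\alpha^\beta u_{\hat\eta^a_t}(k)\de a=v^\beta_t(k)-v^\alpha_t(k)
\]
is non-decreasing in $t$ whenever $\alpha\leq\beta$. Hence, for a.e.\ $a$, the quantity $u_{\hat\eta^a_t}(k)$ is non-decreasing in $t\in D$ for all rational $k$. That is, $\hat\eta^a=(\hat\eta^a_t)_{t\in D}$ is a peacock. Propositions \ref{prop:kellerer} and \ref{prop:select} give a Borel map $a\mapsto\rho^a$ such that
\begin{equation}\label{eq:rho}
\rho^a\in\MM_D\ \text{ has marginals }\hat\eta^a\ \text{ for a.e.\ }a.
\end{equation}

For \emph{every} Borel map with this property, $\de a\,(\Phi_\#\rho^a)(\mathrm d\omega)$ is a shadow lift. To see this, let $(U,Y)$ have law $\de a\,\rho^a(\mathrm d\omega)$. Then $Y$ is a martingale with marginals $(\mu_t)_{t\in D}$, so Step 1 and \eqref{eq:cont} give
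\[
\E\big[|\Phi(Y)_t-k|\,\1_{\{U\leq\alpha\}}\big]=\lim_nv^\alpha_{t_n}(k)=v^\alpha_t(k).
\]
This proves integrability and \eqref{eq:shadowlift}. The martingale property given $U$ holds because a.e.\ $\Phi_\#\rho^a$ is a martingale measure. We fix one such map and put $\hat\pi^a=\Phi_\#\rho^a$. The first assertion of the theorem is now proved, with $\pi^\alpha=\int_0^\alpha\hat\pi^a\de a$.

\textsf{STEP 3:} \emph{We show the following for a.e.\ $a$. If two martingale measures $\kappa_0,\kappa_1$ have the same initial law and their average $\kappa$ has the marginals of $\hat\pi^a$, then $\kappa_0=\kappa_1=\hat\pi^a$.} Let $\Gamma$ be the Borel set of all $(a,\rho_0,\rho_1)\in[0,1]\times\MM_D^2$ such that $\rho_0\neq\rho_1$, the two initial laws agree, and $\frac12(\rho_0+\rho_1)$ has marginals $\hat\eta^a$. Let $N$ be its projection to $[0,1]$. By Proposition \ref{prop:select} there are Borel maps $a\mapsto\rho^a_i$ with $(a,\rho^a_0,\rho^a_1)\in\Gamma$ for a.e.\ $a\in N$, and with $\rho^a_0=\rho^a_1=\rho^a$ for a.e.\ $a\notin N$.

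Put $\P_i=\de a\,(\Phi_\#\rho^a_i)(\mathrm d\omega)$. By Step 2, the average of $\P_0$ and $\P_1$ is a shadow lift. In particular, both have integrable coordinates, and so both are lifts by Step 1. Corollary \ref{cor:unique} yields $\P_0=\P_1$. Projecting to $[0,1]\times\R^D$ gives $\rho^a_0=\rho^a_1$ for a.e.\ $a$. Hence $N$ is a null set.

Now let $a\notin N$ satisfy the condition in \eqref{eq:rho}, and let $\kappa_0,\kappa_1$ be as in the claim. Neither $(a,\kappa_{0|D},\kappa_{1|D})$ nor $(a,\kappa_{|D},\rho^a)$ lies in $\Gamma$, so $\kappa_{0|D}=\kappa_{1|D}=\rho^a$. Under $\kappa$ the process $X'=\Phi(X_{|D})$ therefore has law $\hat\pi^a$, and $X'_t$ has the same law as $X_t$. Also $\E_\kappa[X'_t\,|\,X_t]=\lim_n\E_\kappa[X_{t_n}\,|\,X_t]=X_t$. By \eqref{eq:jensen}, for each $t$ we have $X_t=X'_t$ a.s.\ under $\kappa$, and hence under $\kappa_i\leqp2\kappa$. It follows that $\kappa_i=\Phi_\#(\kappa_{i|D})=\hat\pi^a$.

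\textsf{STEP 4:} \emph{We prove (i)--(iv).} Let $a$ be as in Step 3. The case $\kappa_0=\kappa_1$ shows that $\hat\pi^a$ is the only martingale measure with its marginals. By Proposition \ref{prop:kellerer} it is therefore Markov. Suppose its marginals are the average of two peacocks with the same initial law. Choosing a martingale measure for each of them and applying Step 3, we see that the two peacocks are equal. So $\hat\pi^a$ has the properties in (iii) and (iv). On a Borel null set containing the remaining $a$ we redefine $\hat\pi^a$ as the law of the zero process, which has these properties as well.

Finally, take independent random elements $(U,X)$ and $Y^a$, $a\in[0,1]$, whose laws are the shadow lift and $\hat\pi^a$ respectively. Let $M^a=X$ on $\{U=a\}$ and $M^a=Y^a$ elsewhere. For each $a$ we have $M^a=Y^a$ a.s., which gives (i), (iii) and (iv). Moreover, $M^U=X$ is measurable and satisfies (ii).
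\end{proof}

\section{General index sets and right-derivatives}\label{sec:compl}

\subsection{Shadow martingales indexed by a totally ordered set}

The proof above works for any index set $T\subset[0,\infty)$ that contains $0$. The only change is in Step 1 of Section \ref{sec:exist}. There one replaces the rationals by a countable dense subset of $T$ that contains $0$ and the countably many points of $T$ that are isolated from the right.

For a totally ordered set $T$ with least element $0$ we use, as in \cite[Section 7]{BHJ22}, the non-decreasing time change $e(t)=\int\sqrt{1+x^2}\de(\mu_t-\mu_0)$. We have $e(s)=e(t)$ if and only if $\mu_s=\mu_t$, so $\mu_t=\tilde\mu_{e(t)}$ for a peacock $\tilde\mu$ indexed by $e(T)\subset[0,\infty)$. The operator $H_r$ depends only on $\mu_r$ and is idempotent. Hence \eqref{eq:v} gives the same function for $\mu$ at $t$ as for $\tilde\mu$ at $e(t)$. By \eqref{eq:jensen}, a martingale with equal marginals at $s$ and $t$ satisfies $X_s=X_t$ a.s. All martingales in Theorem \ref{thm:main} are thus time changes of martingales indexed by $e(T)$, and the theorem carries over to $T$.

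\subsection{Right-derivatives of the martingale parametrization}

\begin{proposition}
Assume that $(\nu^\alpha)$ is $\leqcs$-convex and put $\pi^{a,h}=(\pi^{a+h}-\pi^a)/h$. For a.e.\ $a$, as $h\downarrow0$, all finite-dimensional distributions of $\pi^{a,h}$ converge weakly to those of $\hat\pi^a$, and $\E_{\pi^{a,h}}|X_t|\to\E_{\hat\pi^a}|X_t|$ for all $t$.
\end{proposition}

\begin{proof}
Let $c^\alpha_t(k)=\int(x-k)^+\de\eta^\alpha_t(x)$. The function $\ell^\alpha=2c^\alpha_t-v^\alpha_t$ is affine and does not depend on $t$. For $\gamma=(\alpha+\beta)/2$ put $g_r=c^\alpha_r+c^\beta_r-\ell^\gamma$, which differs from $\frac12(v^\alpha_r+v^\beta_r)$ by a fixed affine function. The assumption gives $v^\gamma_0\leq g_0$, so the comparison principle yields $2c^\gamma_t\leq c^\alpha_t+c^\beta_t$. The continuous function $\alpha\mapsto c^\alpha_t(k)$ is therefore convex.

It follows that $q^h_t(k)=\E_{\pi^{a,h}}(X_t-k)^+$ is non-decreasing in $h$. It is also non-decreasing in $t$, and $q^h_t=\inf_nq^h_{t_n}$ by \eqref{eq:cont}. For a.e.\ $a$, Lebesgue's theorem gives $\E_{\pi^{a,h}}X_0\to\E_{\hat\pi^a}X_0$ and
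\[
\inf_hq^h_t(k)=\lim_{h\downarrow0}q^h_t(k)=\E_{\hat\pi^a}(X_t-k)^+\qquad\text{for all }t\in D,\ k\in\Q.
\]
Exchanging the infima over $h$ and $n$ extends this to all $t$. Hence every marginal of $\pi^{a,h}$ converges weakly, together with its first absolute moment, to that of $\hat\pi^a$.

Let $D'\supset D$ be countable and let $h_j\downarrow0$. The measures $(\pi^{a,h_j})_{|D'}$ are tight and each coordinate is uniformly integrable under them. Every weak limit point is thus a martingale measure with the marginals of $\hat\pi^a_{|D'}$. The last paragraph of Step 3 in Section \ref{sec:exist}, read with $D'$ as the index set, shows that it equals $\hat\pi^a_{|D'}$.
\end{proof}

\end{document}
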